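\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\rr}{\mathfrak r}
\newcommand{\E}{\mathrm e}

\begin{document}
\title[Volume preserving flow]{A short proof of convergence for volume preserving flows of positively curved hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Chen and Wei showed that a large family of volume preserving curvature flows deforms every closed hypersurface of positive sectional curvature in hyperbolic space to a geodesic sphere. We give a shorter proof. One inequality for the minors of the inverse Weingarten map replaces both their maximum principle on the frame bundle and their pinching estimate for surfaces. A quantitative reflection argument then gives convergence and its exponential rate in a single step. The proof applies to all positive powers of the curvature function and needs no condition at the boundary of the positive cone.
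\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$ be a closed connected manifold, $n\geq2$, and let $X_0:M\to\HH$ be a smooth embedding. We study the evolution
\begin{equation}\label{flow}
\left\{\begin{aligned}
\frac{\partial}{\partial t}X&=(\phi(t)-F^\alpha)\,\nu,\qquad \phi(t)=\frac1{|M_t|}\int_{M_t}F^\alpha\,d\mu_t,\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $\alpha>0$, $\nu$ is the outward unit normal of $M_t=X(M,t)$, and $F=F(\W)=f(\kappa)$ is a function of the principal curvatures $\kappa_1\leq\dots\leq\kappa_n$, the eigenvalues of the Weingarten map $\W$. The compact region $\Omega_t$ bounded by $M_t$ has constant volume.

The first convergence results for such flows assumed horospherical convexity. Cabezas-Rivas and Miquel \cite{CM} treated the mean curvature, and fully nonlinear speeds were treated in \cite{Mak,WX,AW}. Andrews, Chen and Wei \cite{ACW} relaxed the hypothesis to positive sectional curvature, that is, $\kappa_i\kappa_j>1$ for $i\neq j$, and deduced Alexandrov--Fenchel inequalities for this class. Our purpose is to simplify the proof of their theorem. (The second part of \cite{ACW}, on shifted curvatures, is independent of it and is not discussed here.)

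\subsection{The convergence theorem}
We use the class of speeds of \cite[Assumption 1.1]{ACW}.

\begin{assump}\label{assump}
The function $f$ is smooth and symmetric on $\Gamma_+=(0,\infty)^n$, and
\begin{itemize}
\item[(i)] $f$ is positive, strictly increasing and homogeneous of degree one, with $f(1,\dots,1)=1$;
\item[(ii)] $(\kappa_i\,\partial f/\partial\kappa_i-\kappa_j\,\partial f/\partial\kappa_j)(\kappa_i-\kappa_j)\geq0$ for all $i,j$;
\item[(iii)] $y\mapsto\log f(\E^{y_1},\dots,\E^{y_n})$ is convex on $\RR^n$.
\end{itemize}
\end{assump}

The roots $E_k^{1/k}$ of the normalized elementary symmetric functions belong to this class, as do the power means with positive exponent.

\begin{thm}\label{main}
Suppose that $M_0$ has positive sectional curvature, $f$ satisfies Assumption \ref{assump}, and $\alpha>0$. Then \eqref{flow} has a smooth solution on $[0,\infty)$, and every $M_t$ has positive sectional curvature. As $t\to\infty$, $M_t$ converges exponentially in every $C^k$ norm to a geodesic sphere, whose radius $r_\infty$ is given by $|B_{r_\infty}|=|\Omega_0|$.
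\end{thm}

\begin{rem}
This contains \cite[Theorem 1.2]{ACW}, which requires in addition one of the following:
\begin{itemize}
\item[(a)] $f(z_1^{-1},\dots,z_n^{-1})^{-1}$ vanishes on $\partial\Gamma_+$, and $f(z,z^{-1},\dots,z^{-1})\to\infty$ as $z\to0+$;
\item[(b)] $n=2$, $f=\sqrt{\kappa_1\kappa_2}$ and $1/2\leq\alpha\leq2$.
\end{itemize}
For powers of the Gauss curvature, the restriction on $\alpha$ was already removed by Wei, Yang and Zhou \cite{WYZ}. Their argument uses curvature measures and needs only strict convexity.
\end{rem}

\subsection{The proof and its relation to earlier work}
There are three simplifications.
\begin{itemize}
\item[(1)] In \cite{ACW}, positive sectional curvature is preserved by a maximum principle on the frame bundle. One optimizes over rotating frames, and then cancels terms using the vanishing of the gradient. The recent papers \cite{LWZ,LWZZ} on related flows also use rotating frames. We instead take the logarithm of an $m\times m$ minor of $\W^{-1}$ in a parallel frame. The gradient terms then have the right sign at once, for every $m$ (Lemma \ref{key}). The case $m=2$ gives the preservation.
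\item[(2)] In case (b), the curvature bound of \cite{ACW} comes from a long computation with the quantity $(\kappa_1\kappa_2)^{\alpha-2}(\kappa_2-\kappa_1)^2$. Here it follows in a few lines from the case $m=1$ of the same lemma.
\item[(3)] Convergence in \cite{ACW} is taken from \cite[\S6]{AW}, where reflection identifies the limit and a separate linearization gives the rate. We show that the interval between two opposite reflection planes shrinks by a fixed factor in a fixed time. This gives the limit and the rate together.
\end{itemize}
The remaining steps follow the plan of \cite{ACW}, and we include their proofs. The use of reflection to bound the diameter comes from \cite{ACW}. The support function in the Klein model comes from \cite{AW}, and the speed bound is Tso's argument \cite{Tso} as adapted in \cite{AW,ACW}. Estimating $\kappa_1$ through $\W^{-1}$ is classical; see for instance \cite{Ur}. Reflection for scalar equations on the sphere is due to Chow and Gulliver \cite{CG}. The idea of making moving planes quantitative with the Harnack inequality and the Hopf lemma is borrowed from elliptic stability results such as \cite{CV}.

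Section \ref{sec:pre} collects the basic identities and states the parabolic estimates that we quote. Section \ref{sec:psc} contains the key lemma, and Section \ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Psi=F^\alpha$, and balls are closed. The letter $C$ denotes positive constants which may depend on $M_0$, $f$ and $\alpha$, but not on $t$.

\subsection{Properties of the speed}
Put
\[
y_i=\log\kappa_i,\qquad \psi(y)=f(\E^{y_1},\dots,\E^{y_n})^\alpha,\qquad q_i=\frac{\partial\psi}{\partial y_i}=\kappa_i\dot\Psi^i,
\]
where $\dot\Psi^i=\partial\Psi/\partial\kappa_i$. By Assumption \ref{assump}, $\psi$ is convex, and
\begin{equation}\label{q}
0<q_1\leq\dots\leq q_n,\qquad \sum_iq_i=\alpha\Psi.
\end{equation}
We also have
\begin{equation}\label{means}
F\geq(\kappa_1\cdots\kappa_n)^{1/n},\qquad Q:=\sum_iq_i\kappa_i\geq\alpha\Psi F.
\end{equation}
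The first inequality, noted in \cite{LWZ}, is Jensen's inequality for $\psi$ applied to the permutations of $y$. For the second, the convex function $\log f(\E^y)$ vanishes at $0$, so $\log F\leq\sum_iq_iy_i/(\alpha\Psi)$. Now exponentiate and use the weighted arithmetic--geometric mean inequality.

Let $\dot\Psi$ and $\ddot\Psi$ denote the derivatives of $\Psi$ as a function of a symmetric matrix.

\begin{lem}\label{hess}
At $\operatorname{diag}(\kappa)$, every symmetric matrix $\xi$ satisfies
\[
\ddot\Psi(\xi,\xi)+\sum_{k,l}\frac{\dot\Psi^k}{\kappa_l}\xi_{kl}^2\geq0 .
\]
Moreover, $b\mapsto\Psi(b^{-1})$ is convex on positive definite matrices.
\end{lem}

\begin{proof}
By continuity we may take the $\kappa_i$ distinct. The usual formula for a function of eigenvalues \cite[Theorem 5.1]{And} reads
\[
\ddot\Psi(\xi,\xi)=\sum_{k,l}\frac{\partial^2\Psi}{\partial\kappa_k\partial\kappa_l}\xi_{kk}\xi_{ll}+\sum_{k\neq l}\frac{\dot\Psi^k-\dot\Psi^l}{\kappa_k-\kappa_l}\xi_{kl}^2 .
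\]
So the expression in the lemma equals
\[
\sum_{k,l}\frac{\partial^2\psi}{\partial y_k\partial y_l}\frac{\xi_{kk}}{\kappa_k}\frac{\xi_{ll}}{\kappa_l}+\sum_{k\neq l}\frac{q_k-q_l}{\kappa_l(\kappa_k-\kappa_l)}\xi_{kl}^2\geq0 .
\]
If $b^{-1}=\operatorname{diag}(\kappa)$, the second derivative of $\Psi(b^{-1})$ in the direction $b\xi b$ is $\ddot\Psi(\xi,\xi)+2\sum_{k,l}\dot\Psi^k\xi_{kl}^2/\kappa_l$, which is therefore nonnegative.
\end{proof}

\subsection{The support function in the Klein model}
Realize $\HH$ as the hyperboloid in Minkowski space $\RR^{1,n+1}$. The Klein model is given by $X=(1,Y)/\sqrt{1-|Y|^2}$ with $|Y|<1$, and any point of $\HH$ may serve as its centre. It preserves convexity.

The principal curvatures of $M_0$ never vanish, and they are positive at a point farthest from the centre. Hence they are positive everywhere, and $\Omega_0$ is convex by the Hadamard theorem in $\HH$ \cite{dCW}.

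A strictly convex hypersurface is described by its Euclidean support function $s(z)=\max Y\cdot z$ on $(S^n,\bar g)$. The point with Euclidean normal $z$ is $Y=sz+\bar\nabla s$, and $dY=\rr:=\bar\nabla^2s+s\bar g>0$. The hyperbolic normal is $\nu=(s,z)/\sqrt{1-s^2}$. Setting $A=\sqrt{(1-|Y|^2)(1-s^2)}$ and differentiating, we find
\[
\langle\partial_tX,\nu\rangle=\frac{\partial_ts}A,\qquad
\langle dX,d\nu\rangle=\frac{\rr}{A},\qquad
\sigma:=\langle d\nu,d\nu\rangle=\frac{\bar g}{1-s^2}-\frac{ds\otimes ds}{(1-s^2)^2}.
\]
The eigenvalues of $\langle dX,d\nu\rangle$ relative to $\sigma$ are the $1/\kappa_i$. Thus, up to reparametrization, \eqref{flow} is the equation
\begin{equation}\label{scalar}
\partial_ts=A\Bigl(\phi(t)-\Psi\bigl((B\rr B)^{-1}\bigr)\Bigr),\qquad B=(A\sigma)^{-1/2}.
\end{equation}
Here $A$ and $B$ depend only on $(s,\bar\nabla s)$. For given $\phi$, the right side is smooth on the convex set of $2$-jets
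\begin{equation}\label{jets}
\{s^2+|\bar\nabla s|^2<1,\ \rr>0\},
\end{equation}
and it is $O(n+1)$-invariant and strictly elliptic. By Lemma \ref{hess} it is concave in $\rr$.

The global term adds only a rank one operator to the linearization of \eqref{scalar}, so the standard local existence theory \cite[Chapter 8]{Lu} applies. We let $[0,T)$ be the maximal interval on which the solution is smooth and strictly convex.

\subsection{Evolution equations}
Write $\LL=\partial_t-\dot\Psi^{kl}\nabla_k\nabla_l$. The variation of $\W=(h_i^j)$ under \eqref{flow}, and Simons' identity in an orthonormal principal frame, are
\begin{gather*}
\partial_th_i^j=\nabla^j\nabla_i\Psi+(\Psi-\phi)(h_i^kh_k^j-\delta_i^j),\\
\nabla_i\nabla_ih_{kk}-\nabla_k\nabla_kh_{ii}=(\kappa_i\kappa_k-1)(\kappa_k-\kappa_i)=2\kappa_i\kappa_k(\cosh y_k-\cosh y_i).
\end{gather*}
In such a frame we therefore have, with no sum over $i$,
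\begin{align}
\LL\Psi&=2(\Psi-\phi)\sum_kq_k\sinh y_k,\label{evPsi}\\
\LL h_i^i&=\ddot\Psi(\nabla_ih,\nabla_ih)+\kappa_iN_i,\label{evh}
\end{align}
where
\begin{equation}\label{N}
N_i=2\sum_kq_k(\cosh y_k-\cosh y_i)+2(\Psi-\phi)\sinh y_i .
\end{equation}
As a vector in Minkowski space, the normal satisfies
\[
\partial_t\nu=\nabla\Psi+(\phi-\Psi)X,\qquad \nabla_k\nabla_l\nu=\nabla^jh_{kl}\nabla_jX+h_{kl}X-h_k^jh_{jl}\nu.
\]
For $p\in\HH$, let $r$ be the distance from $p$ and put $u=-\langle\nu,p\rangle=\sinh r\,\langle\partial_r,\nu\rangle$. Since $\cosh r=-\langle X,p\rangle$, we obtain
\begin{equation}\label{evu}
\LL u=(\phi-(1+\alpha)\Psi)\cosh r+Qu .
\end{equation}

\subsection{Parabolic estimates}
Besides the maximum principle and linear Schauder theory, we use two classical results. In both, $v$ is smooth on $U\times(t_1,t_2]$ with $U\subset\RR^n$ a domain, and H\"older norms refer to the parabolic distance. The constants depend only on the stated bounds and on the sets involved.

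\begin{thm}[\cite{KS}]\label{KS}
Let $P=\partial_t-a^{ij}\partial_i\partial_j-a^i\partial_i-a^0$ be uniformly parabolic with bounded coefficients. Bounds on $v$ and $Pv$ give an interior H\"older bound on $v$. If $v\geq0$ and $Pv=0$, then $v(z',t')\leq Cv(z,t)$ for $z,z'$ in a given compact subset of $U$ and $t_1+\varepsilon\leq t'\leq t-\varepsilon$, with $\varepsilon>0$ given.
\end{thm}

\begin{thm}[\cite{Kr,Wa}]\label{EK}
Let $\partial_tv=G(D^2v,z,t)$, where $G$ is concave and uniformly elliptic in its matrix argument $\xi$, and $\|G(\xi,\cdot,\cdot)\|_{C^{\gamma}}\leq C(1+|\xi|)$ for some $\gamma\in(0,1)$. Then a bound on $v$ gives interior H\"older bounds on $D^2v$ and $\partial_tv$.
\end{thm}

\section{Preservation of positive sectional curvature}\label{sec:psc}

The following lemma says that, in applying the maximum principle to $\log(\kappa_1\cdots\kappa_m)$, only the terms \eqref{N} need to be examined.

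\begin{lem}\label{key}
Let $1\leq m\leq n$ and $0<t_0<T$, and let $\eta(t)$ be a smooth function. Suppose that $y_1+\dots+y_m\geq\eta$ on $M\times[0,t_0]$, with equality at $(x_0,t_0)$. Then at that point
\[
\eta'\geq N_1+\dots+N_m .
\]
\end{lem}

\begin{proof}
Take an orthonormal principal frame $e_1,\dots,e_n$ at $(x_0,t_0)$. Extend it in space by parallel transport along geodesics from $x_0$. Extend it in time by $\partial_te_i=(\Psi-\phi)\W e_i$, which keeps it orthonormal. Let $(b_{ij})$ be the matrix of $\W^{-1}$ in this frame, and define the smooth function
\[
v=-\log\det(b_{ij})_{i,j\leq m}.
\]
An $m\times m$ principal minor of a positive definite matrix is at most the product of its $m$ largest eigenvalues. Hence $v\geq y_1+\dots+y_m\geq\eta$ for $t\leq t_0$, with equality at $(x_0,t_0)$. It follows that $\eta'\geq\LL v$ there.

Write $h_{ikl}=\nabla_ih_{kl}$, which is totally symmetric by the Codazzi equation. At $(x_0,t_0)$,
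\[
\nabla_kb_{il}=-\frac{h_{ikl}}{\kappa_i\kappa_l},\qquad
\nabla_k\nabla_kb_{ii}=-\frac1{\kappa_i^2}\Bigl(\nabla_k\nabla_kh_{ii}-2\sum_{l=1}^n\frac{h_{ikl}^2}{\kappa_l}\Bigr).
\]
Differentiating $v$ twice along the geodesic in the direction $e_k$ gives
\begin{align*}
\nabla_k\nabla_kv&=-\sum_{i\leq m}\kappa_i\nabla_k\nabla_kb_{ii}+\sum_{i,l\leq m}\kappa_i\kappa_l(\nabla_kb_{il})^2\\
&=\sum_{i\leq m}\frac1{\kappa_i}\Bigl(\nabla_k\nabla_kh_{ii}-\sum_{l=1}^n\frac{h_{ikl}^2}{\kappa_l}-\sum_{l>m}\frac{h_{ikl}^2}{\kappa_l}\Bigr).
\end{align*}
Also $\partial_tv=\sum_{i\leq m}\kappa_i^{-1}\partial_th_i^i$. Dropping the sum over $l>m$ and using \eqref{evh}, we obtain
\[
\LL v\geq\sum_{i\leq m}N_i+\sum_{i\leq m}\frac1{\kappa_i}\Bigl(\ddot\Psi(\nabla_ih,\nabla_ih)+\sum_{k,l}\frac{\dot\Psi^k}{\kappa_l}h_{ikl}^2\Bigr).
\]
Each bracket is nonnegative, by Lemma \ref{hess} with $\xi=\nabla_ih$.
\end{proof}

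\begin{thm}\label{psc}
We have $\kappa_1\kappa_2>1$ on $M\times[0,T)$.
\end{thm}

\begin{proof}
Fix $t_1<T$ and work on $M\times[0,t_1]$. Where $y_1+y_2>0$ we have $|y_1|\leq y_2\leq\dots\leq y_n$. So the terms with $k\geq3$ in $N_1$ and $N_2$ are nonnegative, and
\begin{align*}
N_1+N_2&\geq2(q_2-q_1)(\cosh y_2-\cosh y_1)+2(\Psi-\phi)\bigl(\sinh y_2-\sinh(-y_1)\bigr)\\
&>-\Lambda(y_1+y_2)
\end{align*}
for some $\Lambda=\Lambda(t_1)$, by \eqref{q} and the mean value theorem. Take $\eta=\varepsilon\E^{-\Lambda t}$ with $0<\varepsilon<\min_{M_0}(y_1+y_2)$. At a first point where $y_1+y_2=\eta$, Lemma \ref{key} would give $-\Lambda\eta>-\Lambda\eta$. Hence $y_1+y_2>\eta>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Reflection and the shape estimate}
Fix a Klein model and $\omega\in S^n$. Let $R$ be the reflection in $\omega^\perp$, which is both a Euclidean and a hyperbolic isometry. Put
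\[
S_+=\{z\in S^n:z\cdot\omega\geq0\},\qquad w(z,t)=s(Rz,t)-s(z,t).
\]
Both $s$ and $s\circ R$ solve \eqref{scalar}, with the same $\phi$. As the set \eqref{jets} is convex, their difference solves a linear parabolic equation
\begin{equation}\label{linear}
\partial_tw=a^{ij}\bar\nabla_i\bar\nabla_jw+a^i\bar\nabla_iw+a^0w,\qquad w=0\ \text{on }\partial S_+ .
\end{equation}
By the maximum principle, \emph{each of the inequalities $w\geq0$ and $w\leq0$ on $S_+$ persists once it holds.}

\begin{lem}\label{shape}
Let $\Omega_0\subset B_{r_0}(o)$. There is $\rho>0$ such that every $\Omega_t$ lies in $B_{3r_0}(o)$ and contains a ball of radius $2\rho$.
\end{lem}

\begin{proof}
Suppose that $\Omega_0$ lies on one side of a hyperplane and that a point of $\Omega_t$ lies on the other. We claim that the mirror image of this point is in $\Omega_t$. Centre the Klein model on the hyperplane, so that $\Omega_0\subset\{Y\cdot\omega\leq0\}$. Then $w\geq0$ on $S_+$ at time $0$, and so at time $t$. If $Y\in\Omega_t$ and $Y\cdot\omega\geq0$, then for all $z\in S_+$,
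\[
RY\cdot z\leq Y\cdot z\leq s(z,t),\qquad RY\cdot Rz=Y\cdot z\leq s(z,t)\leq s(Rz,t).
\]
Thus $RY\in\Omega_t$, as claimed.

Now let $p\in\Omega_t$ and $d(o,p')<d(o,p)-2r_0$. Every point of $B_{r_0}(o)$ is closer to $p'$ than to $p$. The claim, applied to the bisector of $p$ and $p'$, gives $p'\in\Omega_t$. Since $|\Omega_t|\leq|B_{r_0}|$, this forces $d(o,p)\leq3r_0$.

In the Klein model centred at $o$, the Euclidean volume of $\Omega_t$ is now bounded below. By the coarea formula, this volume is at most $|S^n|$ times the Euclidean inradius, because the level sets of the distance to $\partial\Omega_t$ bound convex subsets of the unit ball. So the Euclidean inradius is bounded below. The same holds for the hyperbolic inradius, since the hyperbolic metric dominates the Euclidean one.
\end{proof}

Set $\tau=\min\{\rho\tanh^\alpha\rho,\,T/3\}$. The solution is smooth on $[0,2\tau]$, so the estimates below need only be proved at later times.

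\subsection{Upper bound for the speed}

\begin{prop}\label{speed}
We have $F\leq C$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
Let $[t_0,t_0+\tau]\subset[0,T)$ and $B_{2\rho}(p)\subset\Omega_{t_0}$. As long as $d(p,M_t)\geq\rho$, we have $\kappa_i\leq\coth\rho$ at the points nearest to $p$. As $\phi>0$, the distance $d(p,M_t)$ then decreases at rate at most $\coth^\alpha\rho$. Hence $B_\rho(p)\subset\Omega_t$ on $[t_0,t_0+\tau]$. The function $u$ in \eqref{evu} is the hyperbolic sine of the distance from $p$ to the tangent hyperplane. By convexity and Lemma \ref{shape},
\[
2c:=\sinh\rho\leq u\leq\sinh r,\qquad r\leq6r_0 .
\]

By Theorem \ref{psc} and \eqref{q}, $\sum_kq_k\sinh y_k\geq q_1(\sinh y_1+\sinh y_2)>0$. So \eqref{evPsi} gives $\LL\Psi\leq Q\Psi$. Consider a maximum point of
\[
Z=\frac{(t-t_0)\Psi}{u-c}\qquad\text{on } M\times[t_0,t_0+\tau].
\]
There $t>t_0$ and $\nabla\log\Psi=\nabla\log(u-c)$, so by \eqref{evu},
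\[
0\leq\LL\log Z=\frac1{t-t_0}+\frac{\LL\Psi}\Psi-\frac{\LL u}{u-c}
\leq\frac1{t-t_0}+\frac{C\Psi-cQ}{u-c}.
\]
With \eqref{means} this becomes $Z(\alpha cF-C)\leq1$. So at the maximum point either $Z\leq1$ or $F\leq(C+1)/(\alpha c)$, and in both cases $\max Z$ is bounded independently of $t_0$. This bounds $F$ at time $t_0+\tau$.
\end{proof}

\subsection{Curvature bounds and long time existence}

\begin{prop}\label{curv}
We have $C^{-1}\leq\kappa_i\leq C$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
Since $\kappa_1\cdots\kappa_n\leq F^n\leq C$, it is enough to bound $y_1$ from below. For $\beta\geq0$, the function $\chi(\beta)=\psi(-\beta,\beta,\dots,\beta)$ is convex, and $\chi\geq1=\chi(0)$ by \eqref{means}. So either $\chi(\beta)\to\infty$ as $\beta\to\infty$, or $\chi\equiv1$.

Consider a point where $y_1=-\beta<0$. By Theorem \ref{psc}, $y_k>\beta$ for $k\geq2$. Thus $\chi(\beta)\leq\Psi\leq C$, which settles the first case. In the second case, the convexity of $\cosh$ and then of $\psi$ gives
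\[
\frac{N_1}{2\sinh\beta}\geq\sum_{k\geq2}q_k(y_k-\beta)+\phi-\psi(y)\geq\phi-\chi(\beta)=\phi-1 .
\]
This is positive, because $F^n\geq\kappa_1\cdots\kappa_n>1$ everywhere. By Lemma \ref{key} with $m=1$, $y_1$ therefore never reaches a constant $\eta<\min\{0,\min_{M_0}y_1\}$.
\end{proof}

Consequently, in any Klein model whose centre lies within a fixed distance of $o$,
\begin{equation}\label{C2}
s^2+|\bar\nabla s|^2\leq1-C^{-1},\qquad C^{-1}\bar g\leq\rr\leq C\bar g,\qquad |\partial_ts|+\phi\leq C.
\end{equation}

\begin{prop}\label{smooth}
All derivatives of $s$ are bounded uniformly in time, and $T=\infty$.
\end{prop}

\begin{proof}
We first show that $\phi$ is uniformly H\"older continuous. On $[t_0,t_0+\tau]$, write $M_t$ as a radial graph about the point $p$ used in Proposition \ref{speed}. The bounds on $r$, $u$ and $\kappa$ bound the graph in $C^2$. In these coordinates the metric is comparable to $\bar g$, its Christoffel symbols are bounded, and the curves $X(x,\cdot)$ have bounded velocity. So $\LL$ is uniformly parabolic with bounded coefficients. By \eqref{evPsi} and Theorem \ref{KS}, $\Psi$ is uniformly H\"older continuous in space and time. As $\partial_td\mu_t=(\phi-\Psi)\operatorname{tr}\W\,d\mu_t$, so is $\phi$.

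By \eqref{C2} and interpolation, $s$ and $\bar\nabla s$ are uniformly H\"older continuous too. Thus \eqref{scalar} has the form $\partial_ts=G(\rr,z,t)$, with $G$ and $\partial G/\partial\rr$ H\"older in $(z,t)$. Replace $G(\cdot,z,t)$ by the infimum of its tangent planes at the matrices $\rr$ allowed in \eqref{C2}. By concavity, $s$ still solves the equation, and Theorem \ref{EK} now applies in local coordinates. Differentiating \eqref{scalar} in space and using Schauder estimates bounds all spatial derivatives. The time derivatives are then bounded by the equation and the definition of $\phi$. If $T$ were finite, $s$ would extend smoothly to $t=T$ with $\rr>0$, and the flow could be continued.
\end{proof}

\subsection{Exponential convergence}
The bounds \eqref{C2} confine the $2$-jets of $s$ and $s\circ R$ to a compact convex subset of \eqref{jets}. So \eqref{linear} is uniformly parabolic with bounded coefficients, uniformly in $t$ and $\omega$. We need the Hopf lemma in the following form.

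\begin{lem}\label{hopf}
If $w\geq0$ solves such an equation on $S_+\times[t_0,t_0+2]$, then
\[
w(z,t_0+2)\geq C^{-1}w(\omega,t_0+1)\,z\cdot\omega\qquad\text{for } z\in S_+ .
\]
\end{lem}

\begin{proof}
Take $t_0=0$ and put $\zeta=z\cdot\omega$. Theorem \ref{KS} gives $w\geq C^{-1}w(\omega,1)$ where $\zeta\geq\frac12$ and $\frac32\leq t\leq2$. On the region $\{0\leq2-t\leq\zeta\leq\frac12\}$ we have $|\bar\nabla\zeta|^2\geq\frac34$, so $v=\E^{\Lambda(\zeta+t-2)}-1$ is a subsolution for a large uniform $\Lambda$. It vanishes where $\zeta=2-t$ and is at most $\E^{\Lambda/2}$ where $\zeta=\frac12$. By comparison, $w\geq C^{-1}\E^{-\Lambda/2}w(\omega,1)\,v$ on this region. Finally, $v\geq\Lambda\zeta$ at $t=2$.
\end{proof}

Let $\widehat\Omega$ be a Hausdorff limit of $\Omega_{t_j}$ along some sequence $t_j\to\infty$. Let $p$ be its circumcentre, the centre of the unique smallest ball containing it. From now on the Klein model is centred at $p$, and $r_1$ is chosen so that $\Omega_t\subset B_{r_1}(p)$ for all $t$.

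\begin{prop}\label{decay}
There is $\delta>0$ such that $\max s(\cdot,t)-\min s(\cdot,t)\leq C\E^{-\delta t}$.
\end{prop}

\begin{proof}
Fix $\omega\in S^n$; no constant below depends on it. The hyperbolic translations $\mathcal T_\lambda$ along the axis $\RR\omega$ are generated by the vector field $\omega-(Y\cdot\omega)Y$. For $|\lambda|\leq r_1$, let $s_\lambda$, $Y_\lambda$ and $w_\lambda$ be the functions $s$, $Y$ and $w$ of the translated solution $\mathcal T_{-\lambda}\Omega_t$. They satisfy \eqref{linear} and \eqref{C2} with uniform constants. The variation of a support function is the normal component of the velocity, so
\[
\partial_\lambda s_\lambda=(Y_\lambda\cdot\omega)s_\lambda-z\cdot\omega .
\]
By \eqref{C2} this is uniformly Lipschitz in $z$. Since $|Rz-z|=2z\cdot\omega$ on $S_+$, and $Y_\lambda\cdot\omega=\pm s_\lambda$ at $z=\pm\omega$, we get
\begin{equation}\label{dlambda}
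|\partial_\lambda w_\lambda|\leq C\,z\cdot\omega\ \text{ on }S_+,\qquad
\partial_\lambda w_\lambda(\omega)=2-s_\lambda(\omega)^2-s_\lambda(-\omega)^2\geq C^{-1}.
\end{equation}

Call $[a,b]\subset[-r_1,r_1]$ a \emph{bracket} at time $t$ if $w_a\leq0\leq w_b$ on $S_+$ at that time. By \eqref{linear}, a bracket remains one at all later times. At time $0$ the whole interval $[-r_1,r_1]$ is a bracket, because $\mathcal T_{\mp r_1}\Omega_0\subset\{\pm Y\cdot\omega\leq0\}$.

Let $[a,b]$ be a bracket at time $t$, of length $\ell$. By the second part of \eqref{dlambda}, one of the numbers $w_b(\omega,t+1)$ and $-w_a(\omega,t+1)$ is at least $\ell/C$. In the first case, Lemma \ref{hopf} gives
\[
w_b(z,t+2)\geq C^{-1}\ell\,z\cdot\omega\qquad\text{on }S_+.
\]
By the first part of \eqref{dlambda}, $[a,b-\theta\ell]$ is then a bracket at time $t+2$, for a uniform $\theta\in(0,1)$. In the second case, the same argument applied to $-w_a$ gives the bracket $[a+\theta\ell,b]$.

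We thus have nested brackets of length $2r_1(1-\theta)^k$, valid for $t\geq2k$. Let $\lambda$ be their common point. Comparing $w_\lambda$ with $w_a$ and $w_b$ by \eqref{dlambda} gives
\begin{equation}\label{wdecay}
|w_\lambda(\cdot,t)|\leq C\E^{-\delta t},\qquad\text{where }\E^{-2\delta}=1-\theta .
\end{equation}
Taking $t=t_j\to\infty$ shows that $\mathcal T_{-\lambda}\widehat\Omega$ is invariant under $R$. Its circumcentre $\mathcal T_{-\lambda}p$ is therefore fixed by $R$, which means that $\lambda=0$. Any two points of $S^n$ are exchanged by a reflection, so \eqref{wdecay} for all $\omega$ proves the proposition.
\end{proof}

The ball $B_{r_\infty}(p)$ has support function $\tanh r_\infty$ and the same volume as $\Omega_t$, so $\min s\leq\tanh r_\infty\leq\max s$. Propositions \ref{smooth} and \ref{decay}, with the interpolation inequality $\|v\|_{C^k}^2\leq C_k\|v\|_{C^0}\|v\|_{C^{2k}}$, now give
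\[
\|s(\cdot,t)-\tanh r_\infty\|_{C^k(S^n)}\leq C_k\E^{-\delta t/2}\qquad\text{for every }k.
\]
Thus $M_t$ converges smoothly and exponentially to $\partial B_{r_\infty}(p)$. By \eqref{scalar}, $\partial_ts$ also decays exponentially in every $C^k$. So does the tangential vector field whose flow converts the parametrization by $z$ into that of \eqref{flow}, and hence the embeddings $X(\cdot,t)$ converge in the same sense. Together with Theorem \ref{psc} and Proposition \ref{smooth}, this proves Theorem \ref{main}.\qed

\end{document}
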